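\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\dz}{\partial_z}
\newcommand{\db}{\partial_{\bar z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Dom}{\mathrm{Dom}}
\numberwithin{equation}{section}

\title[Optimal shapes for all eigenvalues of quantum dots]{Optimal shapes for all eigenvalues of quantum dot Dirac operators near the zigzag boundary condition}
\author{Claude}
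\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the $k$-th positive eigenvalue of quantum dot Dirac operators among planar sets of given area with simply connected components. We prove that the unique minimizer is the union of $k$ equal disks, for all boundary parameters in an interval next to the zigzag value that depends neither on $k$ nor on the set. For the $\overline\partial$-Robin Laplacian with an arbitrary positive parameter, this determines the optimal shape for all but finitely many eigenvalues. We also show that some restriction on the boundary parameter is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy levels of an electron in a graphene flake are modeled by the eigenvalues of a two-dimensional Dirac operator with a local boundary condition \cite{BFSV1,BFSV2}. It is natural to ask which flake of a given area makes a given level as low as possible.

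For the lowest positive level the expected answer is the disk. Duran, Mas, and Sanz-Perela \cite{DMS} proved that the disk beats any given simply connected domain once the boundary condition is close enough to the zigzag one, where the required closeness depends on the domain. In this paper we extend their theorem to the whole positive spectrum, with a threshold that is the same for all shapes and all levels.

\subsection{Quantum dot Dirac operators and $\overline\partial$-Robin Laplacians}

We call $\Omega\subset\R^2\equiv\C$ {\bf admissible} if it is a bounded open set with $C^2$ boundary whose components are simply connected. Let $\nu$ be the outer unit normal, seen as a complex number, and let $\tau:=i\nu$. Further notation is collected in Appendix~\ref{app:notation}.

Given $m\geq0$ and $\theta\in(-\frac\pi2,\frac\pi2)$, the {\bf quantum dot Dirac operator} $\D_\theta$ acts as $-i\sigma\cdot\nabla+m\sigma_3$ on
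\[
\Dom(\D_\theta):=\{\varphi\in H^1(\Omega)^2:\ \varphi=(\cos\theta\,\sigma\cdot\tau+\sin\theta\,\sigma_3)\varphi\text{ on }\partial\Omega\},
\]
where $\sigma=(\sigma_1,\sigma_2)$ and $\sigma_3$ are the Pauli matrices. It is self-adjoint with discrete spectrum \cite{BFSV1}. We write $\lambda_1(\Omega,\theta)\leq\lambda_2(\Omega,\theta)\leq\cdots$ for its nonnegative eigenvalues, repeated according to multiplicity. The infinite mass condition is $\theta=0$, and the zigzag condition relevant here is the limit $\theta\uparrow\frac\pi2$.

Given $a>0$, the {\bf $\overline\partial$-Robin Laplacian} $\RR_a$ acts as $-\Delta$ on
\[
\Dom(\RR_a):=\{u\in H^1(\Omega):\ \db u\in H^1(\Omega),\ 2\overline\nu\db u+au=0\text{ on }\partial\Omega\}.
\]
By \cite[Theorems 1.1 and 1.2]{D1}, it is self-adjoint, and its eigenvalues $0<\mu_1(\Omega,a)\leq\mu_2(\Omega,a)\leq\cdots$ are the min-max levels of
\begin{equation}\label{eq:RQ}
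\frac{\int_\Omega|2\db u|^2+a\int_{\partial\Omega}|u|^2}{\int_\Omega|u|^2}.
\end{equation}

The two families are linked in \cite[Section 3.1]{DMS}, following an idea of \cite{ABLO}. The operator $\D_\theta$ has no eigenvalue in $[0,m]$. For $\lambda>m$, taking the first component is an isomorphism from $\ker(\D_\theta-\lambda)$ onto $\ker(\RR_a-\mu)$, where
\begin{equation}\label{eq:link}
\mu=\lambda^2-m^2,\qquad a=(\lambda+m)\vartheta(\theta),\qquad \vartheta(\theta):=\frac{1-\sin\theta}{\cos\theta}.
\end{equation}
Note that $\vartheta(\theta)\downarrow0$ as $\theta\uparrow\frac\pi2$.

\subsection{The shape optimization problem}

Given an admissible $\Omega$ and $k\geq1$, set
\[
R_k:=\sqrt{\frac{|\Omega|}{\pi k}},
\]
and let $D_k$ be a union of $k$ disks of radius $R_k$ with disjoint closures. Then $|D_k|=|\Omega|$, and the $k$-th eigenvalue of $D_k$ is the first eigenvalue of each of its disks. Let $h:=J_1/J_0$ be the quotient of Bessel functions on $[0,j_{0,1})$. Separation of variables gives (see \cite[Appendix A]{D1})
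\begin{equation}\label{eq:disk}
\mu_k(D_k,a)=\frac{\varepsilon^2}{R_k^2},\qquad\text{where $\varepsilon\in(0,j_{0,1})$ solves }\varepsilon h(\varepsilon)=aR_k.
\end{equation}
We ask for which parameters $D_k$ minimizes the $k$-th eigenvalue.

Most of the literature concerns $k=1$. Theorems 2.4 and 2.5 of \cite{DMS} show, for each simply connected $\Omega$ other than a disk, that the disk has a smaller first eigenvalue when $\theta>\theta_1(\Omega)$, respectively $a<a_1(\Omega)$. They also treat the opposite end of the parameter range. Duran \cite{D2} obtained Faber-Krahn inequalities for classes that include thin convex domains. Ammari and Qiu \cite{AQ} proved the inequality for $\theta=0$, all $m\geq0$, and all smooth simply connected domains.

For $k\geq2$ and $\theta=0$, the computations of Antunes, Bento, and Krej\v ci\v r\'ik \cite{ABK} indicate that $D_2$ minimizes the second eigenvalue, and that the disk need not minimize the third. Martynyuk \cite{M} found the optimal lower bounds for all Dirac eigenvalues on the two-sphere. There the minimization is over all conformal metrics, whereas here the metric must stay flat. For the usual Robin Laplacian, the optimality of $k$ equal balls at small boundary parameter was conjectured in \cite{AFK} from numerical evidence, and an analogue for unions of rectangles is proved in \cite{FK}.

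\section{Main results}\label{sec:main}

\subsection{Optimality of equal disks}

\begin{theorem}\label{th:robin}
There is an absolute constant $c_0>0$ with the following property. Let $\Omega$ be admissible, $k\geq1$, and $0<aR_k\leq c_0$. Then
\[
\mu_k(\Omega,a)\geq\mu_k(D_k,a),
\]
and equality holds if and only if $\Omega$ is a union of $k$ equal disks.
\end{theorem}

\begin{theorem}\label{th:dirac}
Let $\Omega$ be admissible, $k\geq1$, $m\geq0$, and let $\theta\in(-\frac\pi2,\frac\pi2)$ satisfy
\[
2\vartheta(\theta)\big(\vartheta(\theta)+mR_k\big)\leq c_0.
\]
Then $\lambda_k(\Omega,\theta)\geq\lambda_k(D_k,\theta)$, and equality holds if and only if $\Omega$ is a union of $k$ equal disks.
\end{theorem}

Since $R_k$ decreases to $0$ as $k$ grows, we obtain the following at once.

\begin{corollary}\label{cor}
Consider the admissible sets of a given area $A$.
\begin{itemize}
\item[$(i)$] There is $\theta_1<\frac\pi2$, depending only on $m^2A$, such that $k$ equal disks are the unique minimizer of $\lambda_k(\cdot,\theta)$ for every $\theta\in(\theta_1,\frac\pi2)$ and every $k\geq1$.
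\item[$(ii)$] For every $a>0$ and every $k\geq a^2A/(\pi c_0^2)$, $k$ equal disks are the unique minimizer of $\mu_k(\cdot,a)$.
\end{itemize}
\end{corollary}

A statement that is valid for all $k$ cannot cover all boundary parameters.

\begin{proposition}\label{prop:fail}
Let $m=0$ and $\vartheta(\theta)>h(2)\approx2.58$. Then every admissible $\Omega$ satisfies $\lambda_k(\Omega,\theta)<\lambda_k(D_k,\theta)$ for all large $k$. Likewise, Theorem~\ref{th:robin} is false with any constant $c_0>2h(2)$.
\end{proposition}

\begin{remark}
We do not determine the optimal threshold. The constant $c_0$ given by the proof is small, and we have not computed it. In particular, the infinite mass condition $\theta=0$ is not covered. Sets with holes are not covered either.
\end{remark}

\subsection{A sharp bound for the number of eigenvalues}

By scaling, both theorems reduce to the following statement. It says that each eigenvalue in $(0,1]$ requires at least the area of the disk whose first eigenvalue is $1$.

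\begin{theorem}\label{th:count}
There is an absolute constant $\varepsilon_0\in(0,1]$ with the following property. Let $\Omega$ be admissible and connected, let $0<\varepsilon\leq\varepsilon_0$, and assume that $\mu_k(\Omega,h(\varepsilon))\leq1$. Then
\[
|\Omega|\geq k\pi\varepsilon^2,
\]
and equality is possible only if $k=1$ and $\Omega$ is a disk.
\end{theorem}

Let us describe the proof. If $\RR_tu=u$, then $F:=-\overline{2\db u}/u$ satisfies, away from the zeros of $u$,
\begin{equation}\label{eq:riccati}
2\db F=\frac{\overline u}{u}\,(1+|F|^2)\quad\text{in }\Omega,\qquad |F|=t\quad\text{on }\partial\Omega.
\end{equation}
The idea of bounding the area through the degree of a map built from the eigenspinor is taken from Ammari and Qiu \cite{AQ}, who treat the ground state, where the degree is one. For higher eigenvalues there are two difficulties.

First, we have no control on the degree of the $k$-th eigenfunction. In Section~\ref{sec:winding} we therefore let $u$ range over linear combinations of eigenfunctions, and regard a weighted version of \eqref{eq:riccati} as an equation for an unknown $F$ with the least possible boundary values. A Borsuk-Ulam argument selects a $u$ for which $F$ has large degree. This is in the spirit of the use of Borsuk's theorem by Fisher and Micchelli \cite{FM} for widths of classes of analytic functions.

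Second, the isoperimetric inequality does not give the right constant when the degree exceeds one, since $k$ disks have more perimeter than a single disk of the same area. In Sections~\ref{sec:area} and~\ref{sec:rigidity} we replace it by an estimate for maps with many sheets, which we derive from the rigidity theorem of Friesecke, James, and M\"uller \cite{FJM}. Its constant does not depend on the number of sheets, and this is why $c_0$ does not depend on $k$.

\section{Reduction to the bound for the number of eigenvalues}

Here we assume Theorem~\ref{th:count} and prove the other results of Section~\ref{sec:main}.

\begin{proof}[Proof of Theorem~\ref{th:robin}]
Set $c_0:=\varepsilon_0h(\varepsilon_0)$, so that the number $\varepsilon$ in \eqref{eq:disk} is at most $\varepsilon_0$. Since $\mu_k(s\Omega,a/s)=s^{-2}\mu_k(\Omega,a)$, we may assume that $R_k=\varepsilon$. Then $a=h(\varepsilon)$, $\mu_k(D_k,a)=1$, and $|\Omega|=k\pi\varepsilon^2$.

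Suppose that $\mu_k(\Omega,a)\leq1$. Let $k_i$ be the number of eigenvalues in $(0,1]$ of the $i$-th component of $\Omega$, so that $\sum_ik_i\geq k$. By Theorem~\ref{th:count}, that component has area at least $k_i\pi\varepsilon^2$. The areas add up to $k\pi\varepsilon^2$, so all these inequalities are equalities. Hence every $k_i$ equals $1$, and $\Omega$ consists of $k$ disks of radius $\varepsilon$. For such a set, $\mu_k(\Omega,a)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dirac}]
Write $\vartheta:=\vartheta(\theta)$. By \eqref{eq:RQ}, $\mu_k(\Omega,a)$ is nondecreasing in $a$ and $\mu_k(\Omega,a)/a$ is nonincreasing. In particular, both are continuous. Thus
\[
G_{k,\Omega}(\lambda):=\frac{\mu_k(\Omega,(\lambda+m)\vartheta)}{\lambda+m}-(\lambda-m)
\]
is continuous and strictly decreasing on $(m,+\infty)$, positive near $m$, and negative near $+\infty$. Its unique zero is nondecreasing in $k$. By \eqref{eq:link}, the multiplicity of $\lambda>m$ as an eigenvalue of $\D_\theta$ is the number of indices $k$ with $G_{k,\Omega}(\lambda)=0$. Therefore the zero of $G_{k,\Omega}$ is $\lambda_k(\Omega,\theta)$.

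Let $\lambda:=\lambda_k(D_k,\theta)$ and $a:=(\lambda+m)\vartheta$. Locally constant test functions give $\lambda^2-m^2=\mu_k(D_k,a)\leq2a/R_k$, that is, $(\lambda-m)R_k\leq2\vartheta$. Hence $aR_k\leq2\vartheta(\vartheta+mR_k)\leq c_0$. Theorem~\ref{th:robin} now gives $G_{k,\Omega}(\lambda)\geq0$, with equality exactly when $\Omega$ is a union of $k$ equal disks. The result follows from the monotonicity of $G_{k,\Omega}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
On $H^1_0(\Omega)$, the quotient \eqref{eq:RQ} is that of the Dirichlet Laplacian. By Weyl's law, $\sup_{a>0}\mu_k(\Omega,a)\leq(4+o(1))R_k^{-2}$ as $k\to+\infty$. By \eqref{eq:disk}, this is smaller than $\mu_k(D_k,a)$ for large $k$ if $aR_k$ is a fixed number greater than $2h(2)$. For $m=0$, the description of $\lambda_k$ in the previous proof gives $\lambda_k(\Omega,\theta)\leq(2+o(1))/R_k$ and $\lambda_k(D_k,\theta)=h^{-1}(\vartheta(\theta))/R_k$.
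\end{proof}

\section{From eigenvalues to winding numbers}\label{sec:winding}

In this section $\Omega$ is admissible and connected, $0<\varepsilon\leq1$, and $t:=h(\varepsilon)$. We write $\Omega_s:=\{z\in\Omega:\dist(z,\partial\Omega)>s\}$. Lemma~\ref{lm:minimal} below fixes an absolute constant $\delta\in(0,1)$.

To keep the solutions of \eqref{eq:riccati} bounded, we switch off its right-hand side far from the boundary. For this purpose, set
\begin{equation}\label{eq:w}
w:=\begin{cases}1&\text{in }\Omega\setminus\Omega_{\delta/2},\\ 1+\varepsilon&\text{in }\Omega_{\delta/2}\setminus\Omega_\delta,\\ 0&\text{in }\Omega_\delta,\end{cases}
\qquad\qquad k_0:=\frac{64\,|\Omega_{\delta/2}|}{\delta^2\varepsilon}.
\end{equation}
The price is the loss of at most $k_0$ eigenvalues, which will be recovered in Section~\ref{sec:area}. The goal of the section is the next result.

\begin{proposition}\label{prop:map}
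Assume that $\mu_k(\Omega,t)\leq1$ and $k>k_0$. Then there is $F\in C(\overline\Omega)$ such that
\begin{itemize}
\item[$(i)$] $|F|\leq1$ and $|2\db F|=w(1+|F|^2)$ a.e.\ in $\Omega$,
\item[$(ii)$] $|F|\geq t$ on $\partial\Omega$,
\item[$(iii)$] the winding number of $\overline F$ along $\partial\Omega$ is at least $k-k_0$.
\end{itemize}
\end{proposition}

Here $\db F$ is the distributional derivative. Since it is bounded, $F\in W^{1,p}_{\rm loc}(\Omega)$ for every $p<\infty$.

\subsection{Minimal solutions of the $\overline\partial$-equation}

We use the Hardy space $\mathcal H^1(\Omega)$ and the facts (A1) and (A2) stated in Appendix~\ref{app:tools}.

\begin{lemma}\label{lm:minimal}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $\phi\in L^\infty(\Omega)$ vanish in $\Omega_\delta$. Among the solutions $F\in C(\overline\Omega)$ of $2\db F=\phi$, exactly one minimizes $\max_{\partial\Omega}|F|$. Denote it by $\M\phi$, and the minimum by $\gamma(\phi)$. The following hold:
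\begin{itemize}
\item[$(i)$] $\|\M\phi\|_\infty\leq\frac14\|\phi\|_\infty$.
\item[$(ii)$] The set $\K(\phi):=\{f\in\mathcal H^1(\Omega):\ \int_{\partial\Omega}|f|\leq1,\ \re\int_\Omega\phi f=\gamma(\phi)\}$ is nonempty and convex. If $\gamma(\phi)>0$, then $|\M\phi|=\gamma(\phi)$ on $\partial\Omega$, and every $f\in\K(\phi)$ satisfies
\begin{equation}\label{eq:aligned}
f\,(\M\phi)\,\nu=\gamma(\phi)|f|>0\quad\text{a.e. on }\partial\Omega.
\end{equation}
\item[$(iii)$] Let $\phi_j$ vanish in $\Omega_\delta$ and converge weakly-$*$ to $\phi$. Then $\M\phi_j\to\M\phi$ locally uniformly. Moreover, every sequence $f_j\in\K(\phi_j)$ has a subsequence that converges locally uniformly to an element of $\K(\phi)$.
\end{itemize}
\end{lemma}

\begin{proof}
With the kernel $Q$ from (A1), set
\[
F_0(z):=\frac1{2\pi}\int_{\Omega\setminus\Omega_\delta}\Big(\frac1{z-\zeta}-Q(\zeta,z)\Big)\phi(\zeta)\,dA(\zeta).
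\]
Then $2\db F_0=\phi$, and $F_0$ is H\"older continuous on $\overline\Omega$. Splitting the integral at $|\zeta-z|=\delta$ gives $\|F_0\|_\infty\leq C\delta\|\phi\|_\infty$.

All other solutions differ from $F_0$ by a holomorphic function. By (A2), the unique minimizer is $\M\phi=F_0-g$, where $g$ is the best holomorphic approximation of $F_0|_{\partial\Omega}$. Since $\gamma(\phi)\leq\|F_0\|_\infty$, the maximum principle gives $\|g\|_\infty\leq2\|F_0\|_\infty$. This proves $(i)$ for a small absolute $\delta$.

By Green's formula, $\int_{\partial\Omega}fF\nu=\int_\Omega f\phi$ for all $f\in\mathcal H^1(\Omega)$ and every continuous solution $F$. Hence $\K(\phi)\neq\emptyset$ by (A2). If $f\in\K(\phi)$, then equality holds in $\re\int_{\partial\Omega}f(\M\phi)\nu\leq\gamma(\phi)\int_{\partial\Omega}|f|$. A nonzero element of $\mathcal H^1(\Omega)$ is nonzero a.e.\ on $\partial\Omega$, so $(ii)$ follows.

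In $(iii)$, the functions $F_{0,j}$ associated with $\phi_j$ are equicontinuous and converge pointwise to $F_0$, hence uniformly. Thus $\gamma(\phi_j)\to\gamma(\phi)$. Every weak-$*$ limit point of the best approximations $g_j$ is then a best approximation of $F_0$, so it equals $g$. This gives the first claim. By \eqref{eq:carleman} and Montel's theorem, a subsequence of $f_j$ converges locally uniformly and in $L^1(\Omega)$ to some $f$ in the unit ball of $\mathcal H^1(\Omega)$. Then $\re\int_\Omega\phi f=\lim_j\gamma(\phi_j)=\gamma(\phi)$.
\end{proof}

\subsection{A Riccati equation with prescribed phase}

From now on we assume the hypotheses of Proposition~\ref{prop:map}. Consider a grid of squares of side $s:=\delta\sqrt\varepsilon/8$. The squares that meet $\Omega_\delta$ lie in $\Omega_{3\delta/4}$, so there are at most $k_0$ of them. Let $W$ be the space of linear combinations of the first $k$ eigenfunctions of $\RR_t$ that have mean zero on each of these squares. Then
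\[
n:=\dim W\geq k-k_0>0,
\]
and every $u\in W$ satisfies
\begin{equation}\label{eq:low}
\int_\Omega|2\db u|^2+t\int_{\partial\Omega}|u|^2\leq\int_\Omega|u|^2.
\end{equation}

Let $0\leq\chi\leq1$ be equal to $1$ in $\Omega_{3\delta/4}$ and to $0$ outside $\Omega_{\delta/2}$, with $|\nabla\chi|\leq4/\delta$. For $u\in W$, the Poincar\'e inequality on the squares gives
\[
\int_{\Omega_\delta}|u|^2\leq\frac{s^2}{\pi^2}\int_\Omega|\nabla(\chi u)|^2=\frac{s^2}{\pi^2}\int_\Omega|2\db(\chi u)|^2\leq\frac{2s^2}{\pi^2}\Big(\int_{\Omega_{\delta/2}}|2\db u|^2+\frac{16}{\delta^2}\int_{\Omega_{\delta/2}\setminus\Omega_\delta}|u|^2\Big).
\]
By the choice of $s$, it follows that
\begin{equation}\label{eq:deep}
3\int_{\Omega_\delta}|u|^2\leq\frac\varepsilon2\int_{\Omega_{\delta/2}}|2\db u|^2+\varepsilon\int_{\Omega_{\delta/2}\setminus\Omega_\delta}|u|^2\qquad\text{for all }u\in W.
\end{equation}
The elements of $W$ are real analytic and $\Omega$ is connected, so $\overline u/u$ is defined a.e.\ when $u\neq0$.

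\begin{lemma}\label{lm:riccati}
For each $u\in W\setminus\{0\}$ there is exactly one function $F_u$ such that $|F_u|\leq1$ and
\begin{equation}\label{eq:fixed}
F_u=\M\phi_u,\qquad\text{where }\phi_u:=w\,\frac{\overline u}{u}\,(1+|F_u|^2).
\end{equation}
Moreover, $\gamma(\phi_u)\geq t$, and $u\mapsto\phi_u$ is weakly-$*$ continuous.
\end{lemma}

\begin{proof}
\emph{Existence.} Consider the closed convex set $\{\beta\in L^2(\Omega):1\leq\beta\leq2\}$. Since $w\leq2$, Lemma~\ref{lm:minimal}~$(i)$ shows that it is invariant under $\beta\mapsto1+|\M(w\beta\,\overline u/u)|^2$. By Lemma~\ref{lm:minimal}~$(iii)$ and dominated convergence, this map is continuous and has relatively compact range. Schauder's theorem gives a fixed point, and hence a solution of \eqref{eq:fixed}.

\emph{Lower bound.} Let $F$ be any solution with $|F|\leq1$, and set $\gamma:=\max_{\partial\Omega}|F|$ and $p:=|2\db u|$. By Green's formula,
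\[
\int_{\partial\Omega}u^2F\nu=\int_\Omega\big(w(1+|F|^2)|u|^2+4uF\db u\big).
\]
Therefore
\[
\gamma\int_{\partial\Omega}|u|^2+\int_\Omega p^2\geq\int_\Omega\big(w(1+|F|^2)|u|^2-2|F||u|p+p^2\big).
\]
The last integrand is at least $|u|^2$ in $\Omega\setminus\Omega_{\delta/2}$, at least $(1+\varepsilon)|u|^2+\frac\varepsilon2p^2$ in $\Omega_{\delta/2}\setminus\Omega_\delta$, and at least $\frac12p^2-2|u|^2$ in $\Omega_\delta$. Together with \eqref{eq:deep}, this gives
\begin{equation}\label{eq:high}
\int_\Omega|2\db u|^2+\gamma\int_{\partial\Omega}|u|^2\geq\int_\Omega|u|^2.
\end{equation}
Comparing with \eqref{eq:low}, we get $\gamma\geq t$ unless $u$ vanishes on $\partial\Omega$.

If $u$ vanished on $\partial\Omega$, then \eqref{eq:high} would force equality in \eqref{eq:low}, and so $\RR_tu=u$. Both $u$ and $\db u$ would belong to $H^1_0(\Omega)$, and the extension of $u$ by zero would solve $-\Delta u=u$ in $\R^2$. This is impossible for $u\neq0$.

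\emph{Uniqueness.} Let $F$ and $F'$ be two solutions bounded by $1$, with boundary moduli $\gamma\geq\gamma'$. Then $2\db(F-F')=q(F-F')$ for some $q\in L^\infty(\Omega)$. Choose $\psi\in C(\overline\Omega)$ with $2\db\psi=q$ and real boundary values. It is obtained from the Cauchy transform of $q$, which is H\"older continuous, by subtracting a holomorphic function with the same imaginary part on $\partial\Omega$.

The function $g:=e^{-\psi}(F-F')$ is holomorphic. Let $f$ satisfy \eqref{eq:aligned} for the solution $F$. By Cauchy's theorem,
\[
0=\re\int_{\partial\Omega}fg\nu=\int_{\partial\Omega}e^{-\psi}\big(\gamma|f|-\re(fF'\nu)\big).
\]
Since $|F'|\leq\gamma$ on $\partial\Omega$, the integrand is nonnegative. Hence $fF'\nu=\gamma|f|=fF\nu$ a.e.\ on $\partial\Omega$. Thus $g$ vanishes on $\partial\Omega$, and $F=F'$.

\emph{Continuity.} Let $u_j\to u\neq0$ in $W$, so that $\overline{u_j}/u_j\to\overline u/u$ a.e. Suppose that $\phi_{u_j}\to\phi$ weakly-$*$ along a subsequence. Then $F_{u_j}\to\M\phi$ pointwise, so $\M\phi$ solves \eqref{eq:fixed}. By uniqueness, $\phi=\phi_u$.
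\end{proof}

\subsection{Choice of the phase}

\begin{proof}[Proof of Proposition~\ref{prop:map}]
Fix $z_0\in\Omega$, and let $\mathbb S$ be the unit sphere of $W$. We claim that, for some $u\in\mathbb S$, some $f\in\K(\phi_u)$ vanishes to order at least $n-1$ at $z_0$.

There is nothing to prove if $n=1$. Let $n\geq2$, suppose that the claim fails, and set $Pf:=(f(z_0),\dots,f^{(n-2)}(z_0))\in\C^{n-1}$. For every $u\in\mathbb S$, the set $P\K(\phi_u)$ is compact and convex, and it does not contain $0$. Hence the convex set
\[
V(u):=\{v\in\C^{n-1}:\ \re\langle Pf,v\rangle>0\text{ for all }f\in\K(\phi_u)\}
\]
is nonempty. By Lemmas~\ref{lm:minimal}~$(iii)$ and~\ref{lm:riccati}, each element of $V(u)$ belongs to $V(u')$ for all $u'$ near $u$. A partition of unity then gives a continuous map $v_0$ on $\mathbb S$ with $v_0(u)\in V(u)$.

By uniqueness, $\phi_{e^{i\alpha}u}=e^{-2i\alpha}\phi_u$ for $\alpha\in\R$, and so $V(e^{i\alpha}u)=e^{2i\alpha}V(u)$. It follows that
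\[
v(u):=\frac1{2\pi}\int_0^{2\pi}e^{-2i\alpha}v_0(e^{i\alpha}u)\,d\alpha
\]
belongs to $V(u)$. Thus $v:\mathbb S\to\C^{n-1}$ is continuous, has no zeros, and satisfies $v(e^{i\alpha}u)=e^{2i\alpha}v(u)$. This contradicts (A3) and proves the claim.

Take $u$ and $f$ as in the claim, and let $F:=F_u$. Properties $(i)$ and $(ii)$ hold by Lemmas~\ref{lm:minimal} and~\ref{lm:riccati}. Let $l$ be the winding number of $F$ along $\partial\Omega$, and let $\omega$ be a conformal map of $\Omega$ onto the unit disk with $\omega(z_0)=0$. On $\partial\Omega$ we can write $F=\gamma(\phi_u)\,\omega^le^{i\eta}$ with $\eta$ real and continuous. Choose a polynomial $g$ in $\omega$ with $|\operatorname{Im}g-\eta|<1$ on $\partial\Omega$.

If $l\geq1-n$, then $\omega^lfe^g\in\mathcal H^1(\Omega)$. Cauchy's theorem and \eqref{eq:aligned} give
\[
0=\int_{\partial\Omega}\omega^lfe^g\nu=\int_{\partial\Omega}|f|\,e^{g-i\eta}.
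\]
The last integral has positive real part, which is a contradiction. Hence $-l\geq n\geq k-k_0$, and $(iii)$ holds.
\end{proof}

\section{From winding numbers to area}\label{sec:area}

For a map $T$ between open subsets of $\C$, we write
\[
j_T:=|\dz T|^2-|\db T|^2,\qquad e_T:=(1-|\dz T|)^2+|\db T|^2.
\]
Thus $j_T$ is the Jacobian of $T$, and $2e_T$ is the squared distance from $DT$ to the rotations. We denote the variable in the target by $y$. For a real function $U$ of $y$, set
\[
\ell_U(T):=U_{y\bar y}(T)\,(1-j_T)+2\re\big(U_{yy}(T)\,\dz T\,\db T\big).
\]
In the language of plane elasticity, $\ell_U(T)$ is the work against the strain of $T$ of the stress with Airy function $U$. Pointwise it is only of order $\sqrt{e_T}$ when $e_T$ is small. The next result says that its integral is of order $\int e_T$. We postpone the proof to Section~\ref{sec:rigidity}.

\begin{proposition}\label{prop:rigidity}
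Let $E\subset\C$ be a bounded open set, let $B$ be an open disk, and let $T\in H^1(E)$ be a continuous proper map from $E$ to $B$. Let $U\in C^\infty(\overline B)$ be real, with $U=0$ and $\nabla U=0$ on $\partial B$. Then
\[
\Big|\int_E\ell_U(T)\Big|\leq C\,\|D^2U\|_\infty\int_Ee_T,
\]
where $C$ is an absolute constant.
\end{proposition}

\subsection{Comparison with the radial profile}

The map $y\mapsto h(|y|)\,y/|y|$ is a smooth diffeomorphism from $B(0,j_{0,1})$ onto $\C$. Given $F\in C(\overline\Omega)$, we may therefore define $T$ and $E$ by
\begin{equation}\label{eq:T}
\overline F=h(|T|)\frac T{|T|},\qquad E:=\{z\in\Omega:|T(z)|<\varepsilon\}.
\end{equation}
For the solution of \eqref{eq:riccati} given by $u=J_0(|z|)$ on a disk, $T$ is the identity.

\begin{lemma}\label{lm:area}
Let $\varepsilon>0$ be smaller than a suitable absolute constant, and let $\Omega$ be admissible and connected. Let $F\in C(\overline\Omega)$ satisfy $|2\db F|=w(1+|F|^2)$ for some bounded function $w\geq0$. Assume that $|F|\geq h(\varepsilon)$ on $\partial\Omega$, and let $d$ be the winding number of $\overline F$ along $\partial\Omega$. Then
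\[
|E|\geq d\pi\varepsilon^2+\frac17\int_Ee_T-3\int_E(w^2-1)_+.
\]
\end{lemma}

\begin{proof}
By monotone convergence in $\varepsilon$, we may assume that $|F|>h(\varepsilon)$ on $\partial\Omega$. Then $\overline E\subset\Omega$, and $T:E\to B(0,\varepsilon)$ is a proper map of degree $d$ that belongs to $W^{1,p}(E)$ for all $p<\infty$. In particular,
\begin{equation}\label{eq:degree}
\int_E(1-j_T)=|E|-d\pi\varepsilon^2.
\end{equation}

Set $b(x):=(h'(x)-h(x)/x)/(1+h(x)^2)$. This is a smooth even function with $b(0)=0$, so $b=O(\varepsilon^2)$ on $[0,\varepsilon]$. Below, functions of $x$ are evaluated at $x=|T|$, and $\xi:=T/|T|$. The terms containing $\xi$ are understood to vanish where $T=0$. Since $h'+h/x=1+h^2$, differentiating \eqref{eq:T} gives
\[
2\dz\overline F=(1+|F|^2)\big(\dz T+b\,\xi^2\,\overline{\db T}\big).
\]
Consequently,
\begin{equation}\label{eq:constraint}
w^2=\big|\dz T+b\,\xi^2\,\overline{\db T}\big|^2=j_T+(1+b^2)|\db T|^2+2b\re\big(\overline\xi^{\,2}\dz T\,\db T\big).
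\end{equation}

For $x\in[0,\varepsilon]$, define
\[
Y(x):=\exp\int_x^\varepsilon\frac{2b(s)}{s(1+b(s))}\,ds,\qquad\rho:=\frac Y{1+b},\qquad U(x):=\int_x^\varepsilon2s\,(Y(s)-1)\,ds.
\]
Then $U'=2x(1-Y)$ and $U''=2(1-Y)+4\rho b$. We regard $U$ as a smooth radial function of $y$. It vanishes with its gradient on $|y|=\varepsilon$, and
\[
U_{y\bar y}=\tfrac14(U''+U'/x)=1-\rho,\qquad U_{yy}=\tfrac14(U''-U'/x)\frac{\overline y^{\,2}}{|y|^2}=\rho b\,\frac{\overline y^{\,2}}{|y|^2}.
\]
In particular, $\rho=1+O(\varepsilon^2)$ and $\|D^2U\|_\infty\leq C\varepsilon^2$. Multiplying \eqref{eq:constraint} by $\rho$ and rearranging, we obtain the identity
\begin{equation}\label{eq:identity}
1-j_T=\rho(1-w^2)+\rho(1+b^2)|\db T|^2+\ell_U(T)\qquad\text{a.e. in }E.
\end{equation}

For small $\varepsilon$ we have $|b|\leq1$ and $\frac12\leq\rho\leq2$. By \eqref{eq:constraint}, $\big||\dz T|-w\big|\leq|\db T|$, and hence $e_T\leq2|1-w^2|+3|\db T|^2$. Thus \eqref{eq:identity} gives
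\[
1-j_T\geq\tfrac16e_T-3(w^2-1)_++\ell_U(T).
\]
We integrate over $E$ and use \eqref{eq:degree}. By Proposition~\ref{prop:rigidity}, the last term contributes at least $-C\varepsilon^2\int_Ee_T$, and the lemma follows for small $\varepsilon$.
\end{proof}

\subsection{The region far from the boundary}

Let $F$ now be the map given by Proposition~\ref{prop:map}, and let $T$ and $E$ be as in \eqref{eq:T}. For $G\subset\Omega$, set
\[
\mathcal S(G):=|G\setminus E|+\int_{G\cap E}e_T.
\]
A region that is much wider than $\varepsilon$ cannot be mapped almost isometrically into a disk of radius $\varepsilon$. The next lemma makes this precise.

\begin{lemma}\label{lm:fat}
If $\varepsilon$ is smaller than a suitable absolute constant, then $|\Omega_{\delta/2}|\leq C\,\mathcal S(\Omega)$.
\end{lemma}

\begin{proof}
Let $z_1\in\Omega_{\delta/2}$ and $G:=B(z_1,\delta/2)\subset\Omega$. Recall that $|F|\leq1$, that $|2\db F|\leq4$, and that $\delta$ is an absolute constant. Applying the identity $\|\nabla v\|_2=\|2\db v\|_2$ to a cutoff $v$ of $F$, we see that $\|\nabla F\|_{L^2(B(z_1,\delta/4))}\leq C$. The same bound holds for $\nabla T$.

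Let $\chi$ be the translate to $z_1$ of a fixed nonzero function in $C_c^\infty(B(0,\delta/4))$ with values in $[0,1]$. Let $T^*$ be the composition of $T$ with the nearest point projection onto $\overline{B(0,\varepsilon)}$. Then $|T^*|\leq\varepsilon$, $|\nabla T^*|\leq|\nabla T|$, and $j_{T^*}=j_T\mathbf 1_E$ a.e. Since a Jacobian is a divergence, integration by parts gives
\[
\int_E\chi\,j_T=\int_G\chi\,j_{T^*}\leq\varepsilon\int_G|\nabla\chi||\nabla T|\leq C\varepsilon.
\]
On the other hand, $2j_T+2e_T=2|\dz T|^2+2(1-|\dz T|)^2\geq1$. Hence $\int\chi\leq2\mathcal S(G)+C\varepsilon$. For small $\varepsilon$, this shows that $\mathcal S(G)$ is bounded below by a positive absolute constant.

To conclude, take a maximal $\delta$-separated subset of $\Omega_{\delta/2}$. The disks of radius $\delta/2$ around its points are disjoint, so it has at most $C\mathcal S(\Omega)$ points. The disks of radius $\delta$ around them cover $\Omega_{\delta/2}$.
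\end{proof}

\subsection{Proof of the bound for the number of eigenvalues}

\begin{proof}[Proof of Theorem~\ref{th:count}]
By \eqref{eq:w},
\[
k_0\pi\varepsilon^2+3\int_\Omega(w^2-1)_+\leq C\varepsilon\,|\Omega_{\delta/2}|.
\]
If $k\leq k_0$, this already gives $k\pi\varepsilon^2<|\Omega|$ for small $\varepsilon$. If $k>k_0$, let $F$ be given by Proposition~\ref{prop:map}. Lemmas~\ref{lm:area} and~\ref{lm:fat} yield
\[
|\Omega|=|E|+|\Omega\setminus E|\geq k\pi\varepsilon^2+\tfrac17\mathcal S(\Omega)-C\varepsilon|\Omega_{\delta/2}|\geq k\pi\varepsilon^2+\tfrac18\mathcal S(\Omega),
\]
provided that $\varepsilon_0$ is a sufficiently small absolute constant. This proves the inequality.

If equality holds, then $\mathcal S(\Omega)=0$. Thus $T$ is holomorphic in $E$ with $|T'|=1$, so it is a rigid motion on each component of $E$. Since $|T|=\varepsilon$ on $\partial E$, each component is a disk of radius $\varepsilon$. Moreover, $|\Omega\setminus E|=0$, so $\Omega$ lies in the interior of $\overline E$, which is $E$. As $\Omega$ is connected, it is a single disk of radius $\varepsilon$, and $k=1$.
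\end{proof}

\section{A rigidity estimate for maps with many sheets}\label{sec:rigidity}

It remains to prove Proposition~\ref{prop:rigidity}. The rigidity theorem (A4) cannot be applied on $E$ itself, because its constant depends on the domain. We localize in the target instead. Over a small disk, a sheet of $T$ with little energy is close to a rigid motion, and on such a sheet $\ell_U(T)$ is a divergence up to quadratic terms. Every other sheet has enough energy to pay for a crude bound.

\begin{lemma}\label{lm:local}
There are absolute constants $M>2$ and $C$ with the following property. Let $E\subset\C$ be open, and let $T\in H^1(E)$ be continuous and such that $\{|T|\leq M\}$ is compact. Let $\Phi\in C_c^\infty(B(0,1))$ be real with $|D^2\Phi|\leq1$. Then
\[
\Big|\int_E\ell_\Phi(T)\Big|\leq C\mathcal E,\qquad\text{where }\mathcal E:=\int_{\{|T|<M\}}e_T.
\]
\end{lemma}

\begin{proof}
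\emph{Step 1: Lipschitz approximation.} Define $\Pi:\C\to\C\times\R$ by
\[
\Pi(y):=\Big(\min\{|y|,(M-|y|)_+\}\frac y{|y|},\ (M-|y|)_+\Big).
\]
Both components are $1$-Lipschitz, the first one equals $y$ for $|y|\leq M/2$, and $\Pi(y)=0$ for $|y|\geq M$. Hence $Z:=\Pi\circ T$, extended by zero, is a continuous compactly supported map in $H^1(\R^2)$.

On $\{|T|<M\}$ we have $|\nabla Z|^2\leq2|\nabla T|^2\leq8+8e_T$, so $|\nabla Z|^2\leq16e_T$ wherever $|\nabla Z|>4$. By (A5), there is an $L$-Lipschitz map $(S,\varsigma):\R^2\to\C\times\R$ that coincides with $Z$ outside a set $N$ with $|N|\leq C\mathcal E$. The constants $L$ and $C$ do not depend on $M$, and we now fix $M:=16L+4$.

Let $K:=\{|T|<1\}\setminus N$, and let $\{z_i\}$ be a maximal $8$-separated subset of $K$. The disks $B_i:=B(z_i,8)$ cover $K$ and have bounded overlap, while the disks $B_i':=B(z_i,4)$ are disjoint. On $B_i$ we have $\varsigma>M-1-8L>M/2$. Therefore $B_i\setminus N\subset\{|T|<M/2\}$, and on $B_i\setminus N$ we have $S=T$ and, almost everywhere, $\nabla S=\nabla T$. Since $e_S$ is bounded, it follows that
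\begin{equation}\label{eq:sum}
\sum_i\int_{B_i}e_S\leq C(\mathcal E+|N|)\leq C\mathcal E.
\end{equation}

\emph{Step 2: Disks with small energy.} Call $i$ good if $\int_{B_i}e_S\leq\eta$, where $\eta>0$ is an absolute constant chosen next. By (A4) and the Poincar\'e inequality, there is an orientation-preserving rigid motion $A_i$ with
\begin{equation}\label{eq:FJM}
\|S-A_i\|_{H^1(B_i)}^2\leq C\int_{B_i}e_S.
\end{equation}
The map $S-A_i$ is $(L+1)$-Lipschitz, so we can fix $\eta$ in such a way that $|S-A_i|\leq\frac14$ on $B_i$ for every good $i$. As $|S(z_i)|<1$, we then have $|S(z)|>|z-z_i|-\frac32$ on $B_i$. Hence, within $B_i$, the compositions of the derivatives of $\Phi$ with $S$ have compact support in $B_i'$. This gives
\begin{equation}\label{eq:null}
\int_{B_i'}\db\big(\Phi_y(S)\big)=0,\qquad\int_{B_i'}\Phi_{y\bar y}(S)\,j_S=0.
\end{equation}
The second identity is Stokes' theorem for the pullback by $S$ of the form $\Phi_y\,dy$.

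A rotation of the variable $z$ changes neither $e_S$ nor $\ell_\Phi(S)$, so we may assume that $A_i$ is a translation. Write $\dz S=1+p$ and $\db S=q$. With the derivatives of $\Phi$ evaluated at $S$, we have $\db(\Phi_y(S))=\Phi_{yy}q+\Phi_{y\bar y}(1+\overline p)$ and $j_S=1+2\re p+|p|^2-|q|^2$. Therefore
\[
\ell_\Phi(S)=2\re\db\big(\Phi_y(S)\big)-2\Phi_{y\bar y}\,j_S+\Phi_{y\bar y}\big(|p|^2-|q|^2\big)+2\re(\Phi_{yy}\,pq).
\]
From \eqref{eq:null} and \eqref{eq:FJM} we conclude that
\begin{equation}\label{eq:good}
\Big|\int_{B_i'}\ell_\Phi(S)\Big|\leq C\int_{B_i}e_S\qquad\text{for every good }i.
\end{equation}

\emph{Step 3: Summation.} Let $G$ be the union of the disks $B_i'$ with $i$ good. By Step 2, $K\cap B_i\subset B_i'$ for these indices, so $K\setminus G$ is covered by the remaining disks $B_i$. By \eqref{eq:sum}, there are at most $C\mathcal E/\eta$ of them. Thus $|K\setminus G|\leq C\mathcal E$.

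The function $\ell_\Phi(T)$ vanishes outside $\{|T|<1\}$ and is bounded by $C(1+e_T)$. The function $\ell_\Phi(S)$ is bounded by $C$, agrees with $\ell_\Phi(T)$ a.e.\ on $K$, and vanishes on $G\setminus(K\cup N)$. Hence
\[
\Big|\int_E\ell_\Phi(T)-\int_G\ell_\Phi(S)\Big|\leq C\big(\mathcal E+|N|+|K\setminus G|\big)\leq C\mathcal E.
\]
Finally, $|\int_G\ell_\Phi(S)|\leq C\mathcal E$ by \eqref{eq:good} and \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
Let $M$ be as in Lemma~\ref{lm:local}. Take a Whitney partition of unity $\{\chi_i\}$ of $B$ with the following properties: $\chi_i\in C_c^\infty(B(y_i,r_i))$ with $r_i=\dist(y_i,\partial B)/(2M)$, $|D^l\chi_i|\leq Cr_i^{-l}$ for $l\leq2$, and the disks $B(y_i,Mr_i)$ have bounded overlap.

Since $U$ and $\nabla U$ vanish on $\partial B$, on the support of $\chi_i$ we have $|U|\leq Cr_i^2\|D^2U\|_\infty$ and $|\nabla U|\leq Cr_i\|D^2U\|_\infty$. Thus $|D^2(\chi_iU)|\leq C\|D^2U\|_\infty$.

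As $T$ is proper, Lemma~\ref{lm:local} applies to $z\mapsto(T(r_iz)-y_i)/r_i$ and to a multiple of $y\mapsto r_i^{-2}(\chi_iU)(y_i+r_iy)$. Scaling back, we obtain
\[
\Big|\int_E\ell_{\chi_iU}(T)\Big|\leq C\|D^2U\|_\infty\int_{T^{-1}(B(y_i,Mr_i))}e_T.
\]
We now sum over $i$. The series $\sum_i\ell_{\chi_iU}(T)=\ell_U(T)$ is dominated by the integrable function $C\|D^2U\|_\infty(1+e_T)$, and the sets $T^{-1}(B(y_i,Mr_i))$ have bounded overlap. This proves the proposition.
\end{proof}

\appendix
\section{}

\subsection{Notation}\label{app:notation}

We write $\dz:=\frac12(\partial_1-i\partial_2)$ and $\db:=\frac12(\partial_1+i\partial_2)$. The subscripts $y$ and $\bar y$ denote the same derivatives in the target variable. The open disk of center $z$ and radius $r$ is $B(z,r)$. Integrals are taken with respect to area on planar sets and with respect to arc length on $\partial\Omega$. The letter $C$ denotes absolute constants, which may change from line to line.

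In terms of the positive zeros $j_{0,l}$ of $J_0$, one has $h(x)=\sum_l2x/(j_{0,l}^2-x^2)$. In particular, $h$ is odd and analytic on $(-j_{0,1},j_{0,1})$, has positive derivative, and maps $[0,j_{0,1})$ onto $[0,+\infty)$.

For a connected admissible $\Omega$, the Hardy space $\mathcal H^1(\Omega)$ is the completion of the holomorphic functions in $C(\overline\Omega)$ under the norm $\int_{\partial\Omega}|f|$. Its elements satisfy Cauchy's theorem $\int_{\partial\Omega}f\nu=0$ and Carleman's inequality
\begin{equation}\label{eq:carleman}
4\pi\int_\Omega|f|^2\leq\Big(\int_{\partial\Omega}|f|\Big)^2.
\end{equation}
The latter is the case $p=1$ of \cite[Theorem 5.1]{DMS}, after a conformal change of variables.

\subsection{Classical results used in the proofs}\label{app:tools}

In (A1) and (A2), $\Omega$ is admissible and connected.

\medskip\noindent{\bf (A1) Mergelyan's kernel} (\cite[Lemma 20.2 and the proof of Theorem 20.5]{R}). For every $\delta>0$ there is a function $Q(\zeta,z)$, defined for $\zeta\in\Omega\setminus\Omega_\delta$ and $z$ in a neighborhood of $\overline\Omega$, such that
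\[
|Q(\zeta,z)|\leq\frac C\delta,\qquad\Big|Q(\zeta,z)-\frac1{z-\zeta}\Big|\leq\frac{C\delta^2}{|z-\zeta|^3}.
\]
It is a finite sum of products of a bounded Borel function of $\zeta$ and a holomorphic function of $z$. The constant does not depend on $\Omega$; this uses that $\C\setminus\overline\Omega$ is connected.

\medskip\noindent{\bf (A2) Best holomorphic approximation} (\cite[Sections IV.1 and IV.2]{G}, transferred to $\Omega$ by a conformal map). Let $F_0$ be H\"older continuous on $\partial\Omega$. There is a unique bounded holomorphic function $g$ that minimizes $\|F_0-g\|_{L^\infty(\partial\Omega)}$. By the Carleson-Jacobs theorem, $g\in C(\overline\Omega)$. Moreover,
\[
\|F_0-g\|_{L^\infty(\partial\Omega)}=\max\Big\{\re\int_{\partial\Omega}fF_0\nu:\ f\in\mathcal H^1(\Omega),\ \int_{\partial\Omega}|f|\leq1\Big\},
\]
and the maximum is attained.

\medskip\noindent{\bf (A3) A Borsuk-Ulam theorem.} Let $n\geq2$. Every continuous map $v$ from the unit sphere of $\C^n$ to $\C^{n-1}$ with $v(e^{i\alpha}u)=e^{2i\alpha}v(u)$ has a zero. Indeed, $v$ is a section of $\mathcal O(2)^{\oplus(n-1)}$ over $\C P^{n-1}$, and this bundle has Euler number $2^{n-1}\neq0$; see \cite{BT}.

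\medskip\noindent{\bf (A4) Geometric rigidity} (\cite[Theorem 3.1]{FJM}). If $B$ is a disk and $S\in H^1(B;\R^2)$, there is $R\in SO(2)$ with $\int_B|DS-R|^2\leq C\int_B\dist^2(DS,SO(2))$.

\medskip\noindent{\bf (A5) Lipschitz truncation} (\cite[Section 6.6]{EG}; see also \cite[Proposition A.1]{FJM}). Let $Z\in H^1(\R^2;\R^3)$ have compact support and let $\Lambda>0$. There is a $C\Lambda$-Lipschitz map $\widetilde Z$ on $\R^2$ with $|\{\widetilde Z\neq Z\}|\leq C\Lambda^{-2}\int_{\{|\nabla Z|>\Lambda\}}|\nabla Z|^2$.

\end{document}
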